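\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\rank}{\operatorname{rank}}

\title{Elder-Rule-Staircodes by Counting Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite metric space with a real-valued function determines a 2-parameter persistence module $M$ in homological degree zero. Cai, Kim, M\'emoli and Wang proved that if the function is injective and $M$ is interval decomposable, then the barcode of $M$ is their \emph{elder-rule-staircode}. We give a short proof that computes the rank of a structure map in two ways. It uses no free resolutions, no Betti numbers and no coordinates for the decomposition. We also give short proofs that the staircode determines the dimension function, the fibered barcode and the graded Betti numbers of $M$. Finally, we compute the staircode of any $n$-point space in $O(n^2)$ time using only arrays.
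\end{abstract}

\section{Introduction}

Let $(X,d_X)$ be a finite metric space and let $f_X:X\to\R$ be a function, such as a density estimate. Clustering each sublevel set of $f_X$ at each scale gives a 2-parameter persistence module $M$. In general $M$ is not a direct sum of interval modules, so it has no barcode.

Cai, Kim, M\'emoli and Wang \cite{CKMW} proposed a substitute. They assign to each point of $X$ the set of parameters at which it is the oldest point of its cluster, and call the resulting collection the \emph{elder-rule-staircode}. Their main structural theorem \cite[Theorem 4.16]{CKMW} says that, for injective $f_X$, this collection is the barcode of $M$ whenever a barcode exists.

Their proof goes through graded Betti numbers. They construct a minimal free resolution of $M$ and use the zeroth Betti numbers to determine the shapes of the summands. They then expand generators of the summands in terms of the points of $X$, derive constraints on the coefficients, and finish with a dimension count.

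\paragraph{Our contributions.}
We deduce the theorem from one observation: \emph{a cluster meets a sublevel set of $f_X$ exactly when its oldest point lies in that set.} This expresses the ranks of the structure maps of $M$ as counts of staircases (Lemma~\ref{lem:rank}). If $M$ has a barcode, the same ranks are counts of bars. Taking successive differences identifies each bar with a staircase (Theorem~\ref{thm:main}). The argument starts from the definitions, cites no other result, and works over every field. Its hypotheses are those of \cite[Theorem 4.16]{CKMW}, and we show that injectivity cannot be dropped (Remark~\ref{rem:ties}).

Three companion results of \cite{CKMW} also have short proofs. None of them is needed for Theorem~\ref{thm:main}. The dimension function and the fibered barcode follow from the same lemma (Corollary~\ref{cor:fibered}). The formula for the graded Betti numbers follows by looking at one edge (Theorem~\ref{thm:betti}). The staircode can be computed in $O(n^2)$ time (Theorem~\ref{thm:algorithm}), compared with $O(n^2\log n)$ in general and $O(n^2\alpha(n))$ in fixed Euclidean dimension in \cite{CKMW}. We do not revisit the procedures in \cite{CKMW} for querying a staircode once it has been computed.

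\paragraph{More on related work.}
We know of no proof of Theorem~\ref{thm:main} other than the original one. In one parameter, both the elder rule and the recovery of bars from differences of ranks are classical \cite[Chapter VII]{EH}; see also \cite{Curry}. Our proof carries that method over to the present setting. The multiparameter rank invariant is due to Carlsson and Zomorodian \cite{CZ}, and Lemma~\ref{lem:rank} is a rank decomposition in the sense of \cite{BOO} with no negative part. The rank invariant does not determine a general interval decomposable module \cite{BLO}. It does so here because the bars are born at distinct points of one line. Alonso and Kerber \cite{AK} study the complementary problem of finding interval summands of $M$.

Deducing the Betti numbers from the dimension function and the disjointness of their supports is the strategy of \cite{CKMW}. Our change is to prove disjointness locally, with no resolution of $M$. The tool is the Koszul complex, which is used for related purposes in \cite{GL,KM}. Luo, Morozov and Scoccola \cite{LMS} construct minimal resolutions for arbitrary bifiltered graphs; on our inputs their algorithm takes $O(n^2\log n)$ time.

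Our algorithm follows Sibson's SLINK \cite{Sibson} in inserting points one at a time into a pointer representation of a dendrogram. Sibson's pointers lead to later points. Ours lead to older points, like the conquerors of \cite{CKMW} and the triplets of \cite{SM}, and so need a different update.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:rank} defines the staircode and proves the rank formula, and Section~\ref{sec:barcode} proves the main theorem. Sections~\ref{sec:betti} and~\ref{sec:algorithm} treat Betti numbers and computation. Section~\ref{sec:discussion} lists two questions, and the appendix contains an example with ties.

\section{Preliminaries}\label{sec:prelim}

The main theorem needs only the definitions in Section~\ref{sec:modules}. Section~\ref{sec:koszul} is used only in Section~\ref{sec:betti}.

\subsection{Persistence modules and barcodes}\label{sec:modules}

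Fix a field $\F$, and order $\R^2$ and $\Z^2$ coordinatewise. A \emph{persistence module} $N$ over a poset is a functor from that poset to finite dimensional $\F$-vector spaces. We write $\varphi_N(\ba,\bb):N(\ba)\to N(\bb)$ for its structure maps.

An \emph{interval} is a non-empty, order-convex, connected subset $J$ of the poset. The \emph{interval module} $\F_J$ equals $\F$ on $J$ and $0$ elsewhere, with identity maps between comparable points of $J$. If $N\cong\bigoplus_{J\in\B}\F_J$ for a multiset $\B$ of intervals, then $N$ is \emph{interval decomposable}, $\B$ is its \emph{barcode}, and the members of $\B$ are its \emph{bars}. Ranks add over direct sums, so in this case
\begin{equation}\label{eq:bars}
\rank\varphi_N(\ba,\bb)=\#\{J\in\B:\ba,\bb\in J\}\qquad\text{for all }\ba\le\bb.
\end{equation}

\subsection{Graded Betti numbers}\label{sec:koszul}

Let $N$ be a finitely generated persistence module over $\Z^2$. Its \emph{graded Betti number} $\beta_j^N(\ba)$ counts the generators of grade $\ba$ in the $j$-th term of a minimal free resolution. We use the following standard description; see \cite[Section 2A.3]{Eisenbud}. The number $\beta_j^N(s,t)$ is the dimension of the $j$-th homology of the \emph{Koszul complex}
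\begin{equation}\label{eq:koszul}
0\to N(s-1,t-1)\to N(s-1,t)\oplus N(s,t-1)\to N(s,t)\to0.
\end{equation}
The three terms have degrees $2,1,0$. The maps are $v\mapsto(\varphi v,-\varphi v)$ and $(v,w)\mapsto\varphi v+\varphi w$, where each $\varphi$ is the appropriate structure map.

\section{Elder-rule-staircodes and ranks}\label{sec:rank}

\paragraph{The module of an augmented metric space.}
An \emph{augmented metric space} is a triple $\X=(X,d_X,f_X)$ as in the introduction. It is \emph{injective} if $f_X$ is. Number its points $x_1,\dots,x_n$ so that the values $\sigma_k:=f_X(x_k)$ are non-decreasing, breaking ties arbitrarily. We call $x_i$ \emph{older} than $x_k$ if $i<k$. None of our proofs uses the triangle inequality.

Put $X_\sigma:=\{x_k:\sigma_k\le\sigma\}$. An \emph{$\eps$-chain} is a sequence of points in which consecutive points are at distance at most $\eps$. For $\eps\ge0$, the \emph{clusters at $(\sigma,\eps)$} are the classes of points of $X_\sigma$ joined by $\eps$-chains in $X_\sigma$. For $\eps<0$ there are no clusters.

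Throughout, $M$ denotes the zeroth homology of the Rips bifiltration of $\X$. Explicitly, $M(\ba)$ has the clusters at $\ba$ as a basis, and $\varphi_M(\ba,\bb)$ sends each cluster at $\ba$ to the cluster at $\bb$ containing it. The clusters at $(\sigma,0)$ are the single points of $X_\sigma$.

\begin{definition}[{\cite[Section 3]{CKMW}}]
The \emph{elder-rule-staircode} of $\X$ is the multiset of the $n$ sets
\[
I_k:=\{\ba\in\R^2: x_k\text{ is the oldest point of some cluster at }\ba\}.
\]
\end{definition}

The set $I_k$ has least element $(\sigma_k,0)$. Since clusters only grow,
\begin{equation}\label{eq:down}
(\sigma_k,0)\le\ba\le\bb\ \text{ and }\ \bb\in I_k\quad\Longrightarrow\quad\ba\in I_k.
\end{equation}
In particular $I_k$ is an interval. We call it the \emph{staircase} of $x_k$.

\begin{lemma}[Rank formula]\label{lem:rank}
If $\ba=(s,\eps)\le\bb$ and $\eps\ge0$, then
\[
\rank\varphi_M(\ba,\bb)=\#\{k:\sigma_k\le s\text{ and }\bb\in I_k\}.
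\]
\end{lemma}

\begin{proof}
The clusters at $\bb$ that meet $X_s$ form a basis of the image. A cluster meets $X_s$ if and only if its oldest point lies in $X_s$. Count these clusters by their oldest points.
\end{proof}

\section{Elder-rule-staircodes and barcodes}\label{sec:barcode}

We apply the rank formula first to $M$ itself and then to its restrictions to lines.

\subsection{The barcode is the staircode}

\begin{theorem}[{\cite[Theorem 4.16]{CKMW}}]\label{thm:main}
If $\X$ is injective and $M$ is interval decomposable, then the barcode of $M$ is $\{I_1,\dots,I_n\}$.
\end{theorem}

\begin{proof}
Let $M\cong\bigoplus_{J\in\B}\F_J$. The module $M$ vanishes below the axis $\eps=0$, the maps $M(\sigma,0)\to M(\sigma,\eps)$ are surjective, and the maps along the axis are injective. Every summand inherits these properties. So for $J\in\B$,
\begin{equation}\label{eq:axis}
(\sigma,\eps)\in J\quad\Longrightarrow\quad\eps\ge0\ \text{ and }\ (s,0)\in J\text{ for all }s\ge\sigma.
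\end{equation}
Thus every bar meets the axis in a ray extending to the right. The number of these rays containing $(s,0)$ is $\dim M(s,0)=\#\{k:\sigma_k\le s\}$. We can therefore list the bars as $J_1,\dots,J_n$ so that $(s,0)\in J_k$ if and only if $s\ge\sigma_k$.

Fix $\bb\in\R^2$. If $\bb\not\ge(\sigma_k,0)$, then $\bb\notin I_k$, and $\bb\notin J_k$ by \eqref{eq:axis}. The remaining indices $k$ form an initial segment of $1,\dots,n$. For each of them, since $\sigma_1<\dots<\sigma_n$, equation \eqref{eq:bars} and Lemma~\ref{lem:rank} give
\[
\#\{i\le k:\bb\in J_i\}=\rank\varphi_M\big((\sigma_k,0),\bb\big)=\#\{i\le k:\bb\in I_i\}.
\]
Taking successive differences in $k$ shows that $\bb\in J_k$ if and only if $\bb\in I_k$. Hence $J_k=I_k$ for all $k$.
\end{proof}

\begin{remark}[Ties]\label{rem:ties}
Injectivity is necessary, even if we are free to choose how ties are broken. Appendix~\ref{app:ties} gives a ten-point space for which $M$ is interval decomposable but no admissible numbering makes the staircode equal to the barcode.
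\end{remark}

\subsection{The dimension function and the fibered barcode}

Here we assume neither injectivity nor interval decomposability. We use the standard fact that every persistence module over $\R$ is interval decomposable \cite{CB}.

\begin{corollary}[{cf.\ \cite[Theorems 3.7 and 4.9]{CKMW}}]\label{cor:fibered}
For all $\ba\le\bb$ in $\R^2$,
\begin{equation}\label{eq:full}
\rank\varphi_M(\ba,\bb)=\#\{k:\ba,\bb\in I_k\}.
\end{equation}
In particular, $\dim M(\ba)=\#\{k:\ba\in I_k\}$. For every line $L$ of positive slope, the barcode of $M|_L$ is the multiset of non-empty sets $L\cap I_k$.
\end{corollary}

\begin{proof}
Both sides of \eqref{eq:full} vanish if $\ba$ is below the axis. Otherwise \eqref{eq:full} is Lemma~\ref{lem:rank} combined with \eqref{eq:down}.

The module $M|_L$ is generated by $n$ elements, so its barcode is finite. By \eqref{eq:bars} and \eqref{eq:full}, any two points of $L$ lie together in as many bars as sets $L\cap I_k$. It is well known that such counts determine a finite multiset of intervals of a line. Indeed, cancel the members common to both multisets, and suppose that some interval remains. Choose a remaining $J$ that is maximal under inclusion. Each remaining member of the other multiset omits a point of $J$. Pick $\ba\le\bb$ in $J$ enclosing these finitely many points. Then $J$ contains both $\ba$ and $\bb$, while no remaining member of the other multiset does, a contradiction.
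\end{proof}

\section{Elder-rule-staircodes and Betti numbers}\label{sec:betti}

As in \cite[Definition 5.1 and Remark 5.6]{CKMW}, we replace the function values and the distances by their positions in increasing order, breaking any ties. Thus, in this section, $\sigma_k=k$, distinct pairs of points have distinct positive integer distances, and $M$ is restricted to $\Z^2$.

\paragraph{Corners.}
For $\sigma\ge\sigma_k$, let $h_k(\sigma)$ be the least $\eps$ for which an $\eps$-chain in $X_\sigma$ joins $x_k$ to an older point. Put $h_1=\infty$. Then
\begin{equation}\label{eq:height}
I_k=\{(\sigma,\eps):\sigma\ge\sigma_k,\ 0\le\eps<h_k(\sigma)\}.
\end{equation}
For $k\ge2$, the graph of $h_k$ consists of finitely many maximal horizontal steps. The corner of \emph{type $0$} of $I_k$ is $(\sigma_k,0)$. The corners of \emph{type $1$} are the left endpoints of the steps, and those of \emph{type $2$} are their finite right endpoints. Let $\gamma_j(\ba)$ be the number of staircases with a corner of type $j$ at $\ba$.

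\begin{theorem}[{\cite[Theorem 5.4]{CKMW}}]\label{thm:betti}
The graded Betti numbers $\beta_j$ of $M$ are
\[
\beta_0=\gamma_0,\qquad\beta_1=\max(\gamma_1-\gamma_2,0),\qquad\beta_2=\max(\gamma_2-\gamma_1,0).
\]
\end{theorem}

\begin{proof}
Each $I_k$ is a quadrant with the vertical strip above each step removed. Its indicator function is therefore a signed sum of indicators of quadrants, one at each corner, with sign $(-1)^j$ for type $j$. By Corollary~\ref{cor:fibered}, $\dim M(\bb)=\sum_{\ba\le\bb}(\gamma_0-\gamma_1+\gamma_2)(\ba)$. Taking the Euler characteristic of \eqref{eq:koszul} gives
\[
\beta_0-\beta_1+\beta_2=\gamma_0-\gamma_1+\gamma_2.
\]
It remains to show that at each $(s,t)$ we have $\beta_0=\gamma_0$ and at least one of $\beta_1,\beta_2$ is zero.

If $t\le0$, then \eqref{eq:koszul} reduces to the injection $M(s-1,t)\to M(s,t)$, whose cokernel has dimension $\gamma_0(s,t)$. Both assertions follow.

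Let $t\ge1$, and let $K_r$ be the kernel of the surjection $M(r,t-1)\to M(r,t)$. Then $K_{s-1}\to K_s\to0$ is a subcomplex of \eqref{eq:koszul}. The quotient is the exact complex
\[
0\to M(s-1,t)\to M(s-1,t)\oplus M(s,t)\to M(s,t)\to0.
\]
Hence $\beta_0=0=\gamma_0$, and $\beta_2$ and $\beta_1$ are the dimensions of the kernel and cokernel of $K_{s-1}\to K_s$. At most one pair $\{x,y\}$ has distance $t$. If such a pair lies in $X_{s-1}$, then the class of $x-y$ spans both $K_{s-1}$ and $K_s$, so $\beta_1=0$. Otherwise $K_{s-1}=0$, so $\beta_2=0$.
\end{proof}

\section{Computation}\label{sec:algorithm}

We return to an arbitrary $\X$, and assume that reading or comparing input values takes constant time.

\begin{theorem}[{cf.\ \cite[Theorem 6.1(a)]{CKMW}}]\label{thm:algorithm}
The elder-rule-staircode of an $n$-point augmented metric space can be computed in $O(n^2)$ time.
\end{theorem}

\begin{proof}
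Sort the points by $f_X$. For $i,k\le j$, let $u_j(k,i)$ be the least $\eps\ge0$ for which an $\eps$-chain in $\{x_1,\dots,x_j\}$ joins $x_k$ to $x_i$. After stage $j$ we store, for $2\le k\le j$, the value $\lambda(k)=\min_{i<k}u_j(k,i)$ and a \emph{pointer} $p(k)<k$ attaining the minimum. The value of $\lambda(k)$ after stage $|X_\sigma|$ is $h_k(\sigma)$. By \eqref{eq:height}, it suffices to perform each stage in $O(n)$ time.

Stage $1$ is empty. At stage $j\ge2$, set $m(k):=d_X(x_k,x_j)$ for $k\le j$ and $\lambda(j):=\infty$. Then make three sweeps.
\begin{description}
\item[(Step 1)] For $k=j-1$ down to $2$, set $m(p(k)):=\min\{m(p(k)),\max(m(k),\lambda(k))\}$.
\item[(Step 2)] For $k=2$ up to $j-1$, set $m(k):=\min\{m(k),\max(m(p(k)),\lambda(k))\}$.
\item[(Step 3)] For $k=2$ up to $j$, let $q<k$ minimize $m(q)$, using a running minimum. If $\max(m(k),m(q))<\lambda(k)$, replace $\lambda(k)$ by this value and $p(k)$ by $q$.
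\end{description}

We claim that $m(k)=u_j(k,j)$ after Step 2. The inequality $m(k)\ge u_j(k,j)$ holds throughout, because chains can be concatenated. Conversely, let $k<j$ and $\eps=u_j(k,j)$, and let $C$ be the cluster of $x_k$ in $\{x_1,\dots,x_{j-1}\}$ at scale $\eps$. Some $x_i\in C$ has $d_X(x_i,x_j)\le\eps$, so $m(i)\le\eps$ initially. Every $x_\ell\in C$ other than the oldest has $\lambda(\ell)\le\eps$ and $x_{p(\ell)}\in C$. Step 1 therefore carries the bound $m\le\eps$ along the pointers from $x_i$ to the oldest point of $C$. Step 2 carries it from there, against the pointers, to $x_k$. This proves the claim.

A chain from $x_k$ to an older point either avoids $x_j$ or contains it. So the new value of $\lambda(k)$ is the smaller of its old value and $\max(m(k),\min_{q<k}m(q))$. Step 3 stores this value and an index attaining it. Each sweep takes $O(n)$ time.
\end{proof}

\section{Discussion}\label{sec:discussion}

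We close with two questions.
\begin{enumerate}
\item \textbf{Barcodes with ties.} By Remark~\ref{rem:ties}, breaking ties need not produce the barcode. Is there another combinatorial rule that produces it whenever it exists?
\item \textbf{Testing decomposability.} For injective $\X$, Theorems~\ref{thm:main} and~\ref{thm:algorithm} find the only possible barcode in $O(n^2)$ time. Can one decide in the same time whether $M$ is interval decomposable?
\end{enumerate}

\appendix
\section{Details for Remark~\ref{rem:ties}}\label{app:ties}

Assume $\operatorname{char}\F\ne2$. Split the six pairs in $\{1,2,3,4\}$ into the matchings
\[
E_1=\{12,34\},\qquad E_2=\{13,24\},\qquad E_3=\{14,23\}.
\]
Let $X$ consist of points $y_1,\dots,y_4$ with $f_X=0$ and, for each $e\in E_i$, a point $z_e$ with $f_X(z_e)=i$. Put $d_X(z_e,y_r)=6-i$ when $r\in e\in E_i$, and let all other non-zero distances be $6$. This is a metric because all non-zero distances lie in $[3,6]$.

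For $\sigma,\eps\ge0$, the space $M(\sigma,\eps)$ is $\F^{X_\sigma}$ modulo the relations $x-x'$ with $d_X(x,x')\le\eps$. A basis of $\F^{X_\sigma}$ consists of
\begin{align*}
w_0&=y_1+y_2+y_3+y_4, & w_1&=y_1+y_2-y_3-y_4,\\
w_2&=y_1-y_2+y_3-y_4, & w_3&=y_1-y_2-y_3+y_4,
\end{align*}
together with $w_e=z_e-y_{\min e}$ for $z_e\in X_\sigma$.

The four edges of length $6-i$ enter at $\bb_i:=(i,6-i)$. Their relations span the same space as the two vectors $w_e$ with $e\in E_i$ and the two vectors $w_j$ with $j\in\{1,2,3\}\setminus\{i\}$. For $\eps\ge6$, the relations are spanned by all basis vectors except $w_0$. Thus at every grade the relations are spanned by part of the basis, and $M$ is the direct sum of the ten interval modules generated by the vectors $w$.

The bars containing $(0,0)$ are those of $w_0,\dots,w_3$. The grades $\bb_1,\bb_2,\bb_3$ are pairwise incomparable, so the bar of $w_i$ contains $\bb_i$ for $i=1,2,3$. The bar of $w_0$ contains all three grades. However ties are broken, the youngest of $y_1,\dots,y_4$ is joined to an older point at every $\bb_i$. Its staircase contains $(0,0)$ and none of the $\bb_i$, so it is not a bar.

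\end{document}
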